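\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,euscript,tikz-cd,enumitem}
\usepackage[small]{titlesec}
\usepackage[hmarginratio={1:1},textwidth=400pt]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\setlist[description]{leftmargin=\parindent,labelindent=\parindent,itemsep=0pt}

\newcommand{\catc}{\mathbb{C}}
\newcommand{\catd}{\mathbb{D}}
\newcommand{\cath}{\mathcal{H}}
\newcommand{\trip}{\EuScript{P}}
\newcommand{\triq}{\EuScript{Q}}
\newcommand{\canp}{\catc\langle\trip\rangle}
\newcommand{\canq}{\catc\langle\triq\rangle}
\newcommand{\canphi}{\catc\langle\Phi\rangle}
\newcommand{\csqp}{\catc[\trip]}
\newcommand{\csqq}{\catc[\triq]}
\newcommand{\id}{\mathrm{id}}
\newcommand{\inv}{^{-1}}
\newcommand{\ent}{\;\vdash\;}
\newcommand{\qdot}{\,.\,}
\newcommand{\tF}{\widetilde F}
\newcommand{\pow}{\mathfrak{P}}

\numberwithin{equation}{section}
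\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{remarks}[theorem]{Remarks}
\newenvironment{anumerate}{\begin{enumerate}[label=(\textit{\alph*}),itemsep=0pt]}{\end{enumerate}}
\newenvironment{inumerate}{\begin{enumerate}[label=\normalfont(\roman*),itemsep=0pt]}{\end{enumerate}}

\title{Fibrations of partial equivalence relations as sharp maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Frey's theorem that the partial equivalence relations
and compatible maps in an \emph{indexed frame} $\trip$ form a \emph{category of
fibrant objects} $\canp$, whose homotopy category is the category $\csqp$ of
partial equivalence relations and functional relations. The localization is
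obtained first, from a universal property of graphs. The fibrations then turn
out to be the maps whose pullbacks are preserved by the localization functor,
and their closure properties reduce to the pasting lemma for pullbacks.

We also recover the existence criteria for left and right derived functors.
\end{abstract}

\section*{Introduction}

The \emph{tripos-to-topos construction} of Hyland, Johnstone and
Pitts~\cite{hjp80} turns a tripos $\trip$ over a category $\catc$ into a topos
$\csqp$ of partial equivalence relations. Its morphisms are \emph{functional
relations}, which need not come from maps in $\catc$. Taking instead the maps of
$\catc$ that respect the partial equivalence relations, one obtains a more
elementary category $\canp$ with the same objects, and a comparison functor
\[
E:\canp\to\csqp .
\]
All this makes sense for an \emph{indexed frame} $\trip$, which has only finite
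meets and existential quantification. In this generality Frey proved that
$\canp$ is a \emph{category of fibrant objects} in the sense of
Brown~\cite{brown73}, and that $E$ is its localization at the weak
equivalences~\cite[Theorems~4.7 and~5.5]{frey23}. Realizability toposes are thus
homotopy categories.

Frey's proof starts by verifying Brown's axioms in the internal language. It
checks the two-out-of-three property case by case, establishes an auxiliary
description of the trivial fibrations, and proves pullback stability for three
different judgments. The last two steps take six derivations with a total of 33
deductions. The localization property is shown afterwards, using a description
of the isomorphisms of $\csqp$ from the literature and a diagram that compares
three spans with a ternary relation.

\medskip

Here we proceed in the opposite order, and let the functor $E$ do the work. The
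argument rests on two observations.
\begin{itemize}
\item The graph of a functional relation $\phi$ is \emph{universal} among the
spans $(a,b)$ in $\canp$ with $\phi\circ Ea=Eb$. This yields the localization
property by a one-line calculation (Theorem~\ref{thm:loc}).
\item A map is a fibration if and only if it is \emph{sharp}, meaning that $E$
preserves all of its pullbacks (Proposition~\ref{prop:sharp}). Since the weak
equivalences are the maps inverted by $E$, all the closure properties in Brown's
definition become instances of facts that hold for any functor
(Theorem~\ref{thm:cofo}).
\end{itemize}
Thus none of the closure properties is verified in the internal language, and
the trivial fibrations never have to be described. The second observation also
explains the fibrations: they are determined by the weak equivalences.

The hypotheses, the two classes of maps and the conclusions are those
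of~\cite{frey23}. We take for granted only the soundness of the internal
language and the fact that functional relations form a category. In particular
we do not use that $\csqp$ is exact~\cite{mr15}. Section~\ref{sec:derived},
which is not needed for the main theorem, adds a proof of the criteria for
derived functors in~\cite[Theorem~8.4]{frey23}.

\subsection*{Related work.}

The closest earlier work is~\cite{frey23}. From there we take the definitions,
the constructions of limits and restrictions in $\canp$, the graph span, and the
formula that extends a functor along $E$. Lemma~\ref{lem:bc} is a variant of
Lemma~2.5 there, and the description of isomorphisms in Lemma~\ref{lem:e} is
standard, see~\cite[Section~2.2]{vo08}. Graphs are analogues of the tabulations
of Freyd and Scedrov~\cite{fs90}, and passing to common denominators is familiar
from the calculus of fractions~\cite{gz67}. Related constructions by fractions
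appear in~\cite[Section~2.1.3]{ste13} for exact completions of regular
categories, and in~\cite{rob12} for internal categories.

Sharp maps were introduced for model categories by Rezk~\cite{rezk98}, who
credits the notion to Hopkins. The idea of using them as fibrations is known:
Szumi{\l}o records that they make simplicial sets into a fibration
category~\cite[Theorem~1.35]{szu14}. What we add is their identification with
Frey's fibrations, and the resulting proof. Other presentations of exact
completions and of the effective topos as homotopy categories are given
in~\cite{vdbm16,ros16,vdb20}. They start from different categories of
representatives.

\section{Indexed frames and their internal language}

\begin{definition}
An \emph{indexed frame} on a finite-limit category $\catc$ is a functor
$\trip:\catc^{\mathsf{op}}\to\mathbf{Pos}$ such that the posets $\trip(A)$ have
finite meets, the maps $f^*=\trip(f)$ preserve them, and the following hold.
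\begin{description}
\item[(Ex)] Every $f^*$ has a left adjoint $\exists_f$.
\item[(Fr)] $\exists_f(\varphi\wedge f^*\psi)=(\exists_f\varphi)\wedge\psi$.
\item[(BC)] $\exists_h\circ k^*=f^*\circ\exists_g$ for every pullback square
\begin{equation}\label{eq:base}
\begin{tikzcd}[sep=small]
D\ar[r,"k"]\ar[d,"h"'] & B\ar[d,"g"]\\
A\ar[r,"f"'] & C .
\end{tikzcd}
\end{equation}
\end{description}
\end{definition}

We fix an indexed frame $\trip$ for the rest of the paper. Its \emph{internal
language} has the objects of $\catc$ as sorts, the morphisms as function
symbols, and the elements of the posets $\trip(A)$ as predicates. Substitution
is interpreted by reindexing, conjunction by meets, $\exists$ by left adjoints
along projections, and equality by $\exists_\delta\top$ for $\delta$ a diagonal.
A \emph{judgment} $P_1,\dots,P_n\vdash Q$, read in the context of its free
variables, \emph{holds} if the meet of the interpretations of the $P_i$ is below
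that of $Q$.

The rules of regular logic, i.e.\ of the $(\top,\wedge,\exists,=)$-fragment of
first order logic, are sound for this interpretation~\cite[Chapter~4]{jacobs99}.
We apply them in prose, with `if and only if' standing for a pair of judgments.
A pair of variables may serve as a variable of product sort. The only further
principle that we need is the following.

\begin{lemma}\label{lem:bc}
If \eqref{eq:base} is a pullback, then
$\;fx=gy\ent\exists w\qdot hw=x\wedge kw=y\;$ holds.
\end{lemma}
\begin{proof}
The map $m=\langle h,k\rangle$ is the pullback of the diagonal of $C$ along
$f\times g$, so by (BC) the hypothesis is interpreted by $\exists_m\top$. Since
$\exists_m\dashv m^*$, it suffices to prove the conclusion with $hw'$ and $kw'$
substituted for $x$ and $y$. Then $w'$ is a witness.
\end{proof}

\section{Compatible maps and functional relations}\label{sec:cats}

\begin{definition}
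The objects of $\canp$ are the pairs $X=(A,\rho)$ where $\rho\in\trip(A\times
A)$ is a \emph{partial equivalence relation}, i.e.\ symmetric and transitive in
the internal language. We write $x\sim x'$ for $\rho(x,x')$, and $x\in X$ for
the formula $x\sim x$, called the \emph{support} of $X$.

A morphism $(A,\rho)\to(B,\sigma)$ is a map $f:A\to B$ in $\catc$ which is
\emph{compatible}, in the sense that $x\sim x'\vdash fx\sim fx'$ holds.
\end{definition}

Note that $x\sim x'$ entails $x\in X$ and $x'\in X$. We use two constructions in
$\canp$.

\paragraph{Finite limits.} The object $(1,\top)$ is terminal. The pullback of
two morphisms $f,g$ is the pullback~\eqref{eq:base} of the underlying maps,
equipped with
\begin{equation}\label{eq:pb}
w\sim w'\;\equiv\;hw\sim hw'\wedge kw\sim kw',
\end{equation}
because a map into $D$ is compatible precisely when its two components are. In
particular, the relation on a product $X\times Y$ is the componentwise one.

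\paragraph{Restrictions.} A \emph{descent predicate} on $X=(A,\rho)$ is a
$\varphi\in\trip(A)$ satisfying $\varphi(x)\vdash x\in X$ and $\varphi(x),\,x\sim
x'\vdash\varphi(x')$. The formula $x\sim x'\wedge\varphi(x)$ then defines an
object $X|_\varphi$ with support $\varphi$, and $\id_A$ is a morphism
$X|_\varphi\to X$. By the definition of compatibility, for every $m:V\to X$ we
have
\begin{equation}\label{eq:factor}
m\text{ factors through }X|_\varphi\qquad\text{iff}\qquad v\in V\ent\varphi(mv).
\end{equation}

\begin{definition}
The category $\csqp$ has the objects of $\canp$. A morphism from $X=(A,\rho)$ to
$Y=(B,\sigma)$ is a \emph{functional relation}, i.e.\ a predicate
$\phi\in\trip(A\times B)$ with
\begin{description}
\item[(strict)] $\phi(x,y)\ent x\in X\wedge y\in Y$
\item[(cong)] $x'\sim x,\ \phi(x,y),\ y\sim y'\ent\phi(x',y')$
\item[(singval)] $\phi(x,y),\ \phi(x,y')\ent y\sim y'$
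\item[(tot)] $x\in X\ent\exists y\qdot\phi(x,y)$.
\end{description}
The identity of $X$ is $\rho$, and $(\psi\circ\phi)(x,z)\equiv\exists
y\qdot\phi(x,y)\wedge\psi(y,z)$; see~\cite{pitts02,mr15}.
\end{definition}

We often use (cong) and (singval) in the following combination.
\begin{equation}\label{eq:value}
\text{Assuming $\phi(x,y)$, we have $\phi(x,y')$ if and only if $y\sim y'$.}
\end{equation}

\begin{definition}
For $f:X\to Y$ in $\canp$, the functional relation $Ef:X\to Y$ is given by
\[
Ef(x,y)\;\equiv\;x\in X\wedge fx\sim y .
\]
We call $f$ a \emph{weak equivalence} if it satisfies
\begin{description}
\item[(inj)] $x\in X,\ x'\in X,\ fx\sim fx'\ent x\sim x'$
\item[(esurj)] $y\in Y\ent\exists x\qdot x\in X\wedge fx\sim y$.
\end{description}
\end{definition}

\begin{lemma}\label{lem:e}
Let $\phi:X\to Y$ in $\csqp$, and let $a:V\to X$, $b:V\to Y$ and $f:X\to Y$ in
$\canp$.
\begin{inumerate}
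\item\label{e:fun} $E$ is an identity-on-objects functor $\canp\to\csqp$.
\item\label{e:eq} $\phi\circ Ea=Eb$ if and only if $v\in V\vdash\phi(av,bv)$
holds.
\item\label{e:conv} $\phi$ is invertible if and only if its converse
$\phi^\circ(y,x)\equiv\phi(x,y)$ is single-valued and total, and then
$\phi\inv=\phi^\circ$.
\item\label{e:we} $Ef$ is invertible if and only if $f$ is a weak equivalence.
\end{inumerate}
\end{lemma}
\begin{proof}
\emph{Ad \ref{e:fun} and \ref{e:eq}.} By (cong), the composite $\phi\circ Ea$ is
given by $v\in V\wedge\phi(av,y)$. For $\phi=Ef$ this is $E(f\circ a)$, and
clearly $E(\id)=\id$. The equation in~\ref{e:eq} says that for $v\in V$ we have
$\phi(av,y)$ if and only if $bv\sim y$. This gives $\phi(av,bv)$ on setting
$y=bv$, and follows from it by~\eqref{eq:value}.

\emph{Ad \ref{e:conv}.} Let $\psi$ be inverse to $\phi$. Given $\phi(x,y)$,
choose $x'$ with $\psi(y,x')$. Then $x\sim x'$ because $\psi\circ\phi=\id$, and
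so $\psi(y,x)$. Thus $\phi^\circ\leq\psi$, and by symmetry $\phi^\circ=\psi$.
Conversely, if $\phi^\circ$ is single-valued and total then it is a functional
relation. The composite $\phi^\circ\circ\phi$ is $\exists
y\qdot\phi(x,y)\wedge\phi(x',y)$, which entails $x\sim x'$ by (singval) for
$\phi^\circ$, and follows from it by (tot) and (cong) for $\phi$. Symmetrically,
$\phi\circ\phi^\circ=\id$.

\emph{Ad \ref{e:we}.} Totality of $(Ef)^\circ$ is (esurj). Single-valuedness
says that $x,x'\in X$ and $fx\sim y\sim fx'$ entail $x\sim x'$, which is
equivalent to (inj).
\end{proof}

Taking $\phi=\id$ in~\ref{e:eq}, we get for parallel morphisms $a,b$ with domain
$V$ that
\begin{equation}\label{eq:kernel}
Ea=Eb\qquad\text{iff}\qquad v\in V\ent av\sim bv .
\end{equation}

\section{Graphs and the homotopy category}\label{sec:loc}

By (strict) and (cong), a functional relation $\phi:X\to Y$ is a descent
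predicate on $X\times Y$. Its \emph{graph} is the restriction
$\Gamma\phi=(X\times Y)|_\phi$, with the projections
\[
X\xleftarrow{\ l\ }\Gamma\phi\xrightarrow{\ r\ }Y .
\]

\begin{lemma}\label{lem:graph}
\leavevmode
\begin{inumerate}
\item\label{g:univ} We have $\phi\circ Ea=Eb$ if and only if $\langle
a,b\rangle$ factors through $\Gamma\phi$. In particular $\phi\circ El=Er$.
\item\label{g:we} The projection $l$ is a weak equivalence.
\item\label{g:den} Any two morphisms $\phi_1:X\to Y_1$ and $\phi_2:X\to Y_2$ of
$\csqp$ have a \emph{common denominator}: there are a weak equivalence $t:V\to
X$ and $b_i:V\to Y_i$ with $\phi_i\circ Et=Eb_i$.
\end{inumerate}
\end{lemma}
\begin{proof}
The first claim is Lemma~\ref{lem:e}\ref{e:eq} together with~\eqref{eq:factor}.
For the second, (esurj) follows from (tot), and (inj) holds because $\phi(x,y)$,
$\phi(x',y')$ and $x\sim x'$ entail $y\sim y'$ by (cong) and (singval). For the
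third, let $l,r$ be the projections of $\Gamma\phi_1$ and $l',r'$ those of
$\Gamma(\phi_2\circ El)$. Take $t=l\circ l'$, $b_1=r\circ l'$ and $b_2=r'$. Then
$t$ is a weak equivalence since $Et$ is invertible.
\end{proof}

\begin{theorem}\label{thm:loc}
The functor $E:\canp\to\csqp$ inverts precisely the weak equivalences. For every
functor $F:\canp\to\catd$ that inverts the weak equivalences there is exactly
one functor $\tF:\csqp\to\catd$ with $\tF\circ E=F$.
\end{theorem}
\begin{proof}
The first statement is Lemma~\ref{lem:e}\ref{e:we}. Since $\phi\circ El=Er$, we
are forced to put $\tF X=FX$ and $\tF\phi=Fr\circ(Fl)\inv$. With this
definition,
\begin{equation}\label{eq:key}
\phi\circ Ea=Eb\qquad\text{implies}\qquad\tF\phi\circ Fa=Fb,
\end{equation}
because $a=l\circ m$ and $b=r\circ m$ for some $m$ by
Lemma~\ref{lem:graph}\ref{g:univ}. The case $a=\id$ gives $\tF(Eb)=Fb$, so $\tF$
extends $F$ and preserves identities.

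For composable $\phi$ and $\psi$, choose a common denominator $t$ with
$\phi\circ Et=Eb$ and $\psi\circ\phi\circ Et=Ec$. Then also $\psi\circ Eb=Ec$,
and three applications of~\eqref{eq:key} give
\[
\tF\psi\circ\tF\phi\circ Ft\;=\;\tF\psi\circ Fb\;=\;Fc\;=\;\tF(\psi\circ\phi)\circ Ft .
\]
Now cancel the isomorphism $Ft$.
\end{proof}

\section{Sharp maps and the axioms for fibrant objects}\label{sec:cofo}

\begin{definition}[\cite{brown73}]
Consider a category with finite products and two classes of morphisms, the
\emph{weak equivalences} and the \emph{fibrations}. It is a \emph{category of
fibrant objects} if the following hold.
\begin{description}
\item[(A)] The weak equivalences include the isomorphisms and have the
two-out-of-three property.
\item[(B)] Isomorphisms and composites of fibrations are fibrations.
\item[(C)] Every fibration has a pullback along every map. This pullback is a
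fibration, and it is a weak equivalence if the original fibration is one.
\item[(D)] Every diagonal $X\to X\times X$ factors as a weak equivalence
followed by a fibration.
\item[(E)] Every map $X\to 1$ is a fibration.
\end{description}
\end{definition}

\begin{definition}
A morphism $g:Y\to Z$ of $\canp$ is a \emph{fibration} if it satisfies
\begin{description}
\item[(fib)] $y\in Y,\ gy\sim z\ent\exists y'\qdot y\sim y'\wedge gy'=z$.
\end{description}
It is \emph{sharp} if for every $f:X\to Z$ the functor $E$ preserves the
pullback
\begin{equation}\label{eq:square}
\begin{tikzcd}[sep=small]
W\ar[r,"k"]\ar[d,"h"'] & Y\ar[d,"g"]\\
X\ar[r,"f"'] & Z .
\end{tikzcd}
\end{equation}
\end{definition}

To compare the two notions we compute the pullback of $Ef$ and $Eg$. Let $H$ be
the restriction of $X\times Y$ to the descent predicate $x\in X\wedge y\in
Y\wedge fx\sim gy$, with projections $p:H\to X$ and $q:H\to Y$.
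By~\eqref{eq:factor} and~\eqref{eq:kernel},
\begin{equation}\label{eq:h}
\langle a,b\rangle\text{ factors through }H\qquad\text{iff}\qquad
Ef\circ Ea=Eg\circ Eb .
\end{equation}

\begin{lemma}\label{lem:h}
The span $(Ep,Eq)$ is a pullback of $Ef$ and $Eg$ in $\csqp$.
\end{lemma}
\begin{proof}
It is a cone by~\eqref{eq:h}. After precomposing with a common denominator,
which is invertible in $\csqp$, any other cone has the form $(Ea,Eb)$, and so it
factors through $H$ by~\eqref{eq:h}.

For uniqueness, take two morphisms into $H$ that have the same composites with
$Ep$ and with $Eq$. Again we may assume that they are $Em$ and $Em'$ for
$m,m':V\to H$. By~\eqref{eq:kernel}, $v\in V$ entails $pmv\sim pm'v$ and
$qmv\sim qm'v$. As $mv\in H$, this means $mv\sim m'v$, and therefore $Em=Em'$.
\end{proof}

\begin{proposition}\label{prop:sharp}
A morphism of $\canp$ is a fibration if and only if it is sharp.
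\end{proposition}
\begin{proof}
By Lemma~\ref{lem:h}, $E$ preserves the pullback~\eqref{eq:square} if and only
if it inverts $\langle h,k\rangle:W\to H$, that is, if and only if this map is a
weak equivalence. It always satisfies (inj), by~\eqref{eq:pb}. Its condition
(esurj) says that for $(x,y)\in H$ there is a $w$ with $hw\sim x$ and $kw\sim
y$. By Lemma~\ref{lem:bc} and $f\circ h=g\circ k$, this is equivalent to
\begin{equation}\label{eq:move}
x\in X,\ y\in Y,\ fx\sim gy\ent
\exists x',y'\qdot x\sim x'\wedge y\sim y'\wedge fx'=gy' .
\end{equation}
If $g$ is a fibration, then \eqref{eq:move} holds with $x'=x$: apply (fib) to
$z=fx$.

Conversely, let $g$ be sharp. Take for $X$ the underlying object of $Z$ with the
relation $z=z'\wedge z\in Z$, and for $f:X\to Z$ the identity map of that
object. Now $x\sim x'$ forces $x=x'$, and \eqref{eq:move} becomes (fib).
\end{proof}

\begin{theorem}\label{thm:cofo}
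For every indexed frame $\trip$, the fibrations and weak equivalences make
$\canp$ a category of fibrant objects. Its homotopy category is $\csqp$.
\end{theorem}
\begin{proof}
We know that $\canp$ has finite limits, that the weak equivalences are the maps
inverted by $E$, and that the fibrations are the sharp maps.

\emph{Ad} (A). This holds for the maps inverted by any functor.

\emph{Ad} (B). Every functor preserves pullbacks of isomorphisms. A pullback of
a composite is obtained by pasting pullbacks of the two factors, so $E$
preserves it if both factors are sharp.

\emph{Ad} (C). Consider two pullback squares
\[
\begin{tikzcd}[sep=small]
W'\ar[r]\ar[d] & W\ar[r]\ar[d,"h"] & Y\ar[d,"g"]\\
X'\ar[r] & X\ar[r] & Z
\end{tikzcd}
\]
with $g$ sharp. Then $E$ preserves the right square and the outer rectangle,
hence also the left square, and $h$ is sharp. If $Eg$ is invertible, then so is
its pullback $Eh$.

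\emph{Ad} (D). By Lemma~\ref{lem:graph}\ref{g:univ} the diagonal factors as
$X\xrightarrow{s}\Gamma(\id_X)\to X\times X$. Since $l\circ s=\id$, the map $s$
is a weak equivalence. The second map is the inclusion of a restriction, which
satisfies (fib) with $y'=z$.

\emph{Ad} (E). Any two terms of sort $1$ are equal, so (fib) holds with $y'=y$.

The last statement is Theorem~\ref{thm:loc}.
\end{proof}

\begin{remarks}
\leavevmode
\begin{anumerate}
\item Theorems~\ref{thm:loc} and~\ref{thm:cofo} together are Theorems~4.7
and~5.5 of~\cite{frey23}. For a realizability tripos they present the associated
topos as a homotopy category.
\item The proof of Theorem~\ref{thm:loc} involves neither equality nor pullbacks
in $\catc$. The full strength of (BC) enters the main theorem at a single place,
the passage to~\eqref{eq:move}.
\end{anumerate}
\end{remarks}

\section{Derived functors}\label{sec:derived}

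\begin{definition}
\leavevmode
\begin{anumerate}
\item $\trip$ is a \emph{tripos} if the $\trip(A)$ are Heyting algebras, the
maps $f^*$ have right adjoints, and for every $B$ there are an object $\pow B$
and $\varepsilon\in\trip(B\times\pow B)$ such that each predicate on a product
$B\times A$ equals $(B\times n)^*\varepsilon$ for some $n:A\to\pow B$. All of
intuitionistic first order logic is then sound in $\trip$~\cite{hjp80,pitts02}.
\item A predicate $\varpi\in\trip(I)$ is \emph{$\exists$-prime} if, whenever
$u^*\varpi\leq\exists_v\psi$ for maps $u:J\to I$ and $v:K\to J$, some section
$s$ of $v$ satisfies $u^*\varpi\leq s^*\psi$. There are \emph{enough}
$\exists$-prime predicates if every predicate has the form $\exists_e\varpi$
with $\varpi$ $\exists$-prime.
\end{anumerate}
\end{definition}

Let $\cath\subseteq\csqp$ be the subcategory consisting of all objects and of
the morphisms $Ef$, and let $J:\cath\to\csqp$ be the inclusion.

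\begin{lemma}\label{lem:adj}
\leavevmode
\begin{inumerate}
\item\label{a:r} If $\trip$ is a tripos, then $J$ has a right adjoint.
\item\label{a:l} If $\trip$ has enough $\exists$-prime predicates, then $J$ has
a left adjoint.
\end{inumerate}
\end{lemma}
\begin{proof}
A functional relation $\phi:X\to Y$ lies in $\cath$ as soon as $x\in
X\vdash\phi(x,nx)$ holds for some map $n$ of $\catc$. Indeed, $n$ is then
compatible by (cong) and (singval), and $\phi=En$ by
Lemma~\ref{lem:e}\ref{e:eq}.

\emph{Ad \ref{a:r}.} Given $Y=(B,\sigma)$, put
\[
\nu(m,y)\;\equiv\;y\in Y\wedge\forall u\qdot
\bigl(\varepsilon(u,m)\Leftrightarrow y\sim u\bigr),
\qquad
m\sim m'\;\equiv\;\exists y\qdot\nu(m,y)\wedge\nu(m',y).
\]
Assuming $\nu(m,y)$, we have $\nu(m,y')$ if and only if $y\sim y'$, and
consequently $\nu(m',y)$ if and only if $m\sim m'$. It follows that $\overline
Y=(\pow B,\sim)$ is an object, and that $\nu:\overline Y\to Y$ is a functional
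relation with single-valued converse.

For $\phi:X\to Y$, choose $n$ such that $\varepsilon(u,nx)$ is equivalent to
$\phi(x,u)$. Then $\phi(x,y)\vdash\nu(nx,y)$ by~\eqref{eq:value}. The case
$\phi=\id_Y$ shows that $\nu^\circ$ is total, so that $\nu\inv=\nu^\circ$. For
general $\phi$, (tot) now gives $x\in X\vdash(\nu\inv\circ\phi)(x,nx)$, whence
$\nu\inv\circ\phi$ lies in $\cath$. Thus composition with $\nu$ is a bijection
$\cath(X,\overline Y)\cong\csqp(X,Y)$, and $\nu$ is a universal arrow from $J$
to $Y$.

\emph{Ad \ref{a:l}.} Write the support of $X$ as $\exists_e\varpi$ with
$\varpi\in\trip(I)$ $\exists$-prime. Let $\underline X$ be $I$ with the relation
$\varpi(i)\wedge\varpi(j)\wedge ei\sim ej$, whose support is $\varpi$. The
morphism $e:\underline X\to X$ satisfies (inj) by construction. Since
$\exists_e\dashv e^*$, it suffices to check (esurj) at $ei$ under the hypothesis
$\varpi(i)$, where $i$ is a witness. So $Ee$ is invertible.

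For $\phi:\underline X\to Y$, (tot) says that $\varpi\leq\exists_\pi\phi$, with
$\pi$ the projection onto $I$. Primality provides a section
$\langle\id,n\rangle$ of $\pi$ with $\varpi(i)\vdash\phi(i,ni)$, so $\phi$ lies
in $\cath$. Hence $(Ee)\inv$ is a universal arrow from $X$ to $J$.
\end{proof}

Let $\triq$ be a second indexed frame on $\catc$, and let $\Phi:\trip\to\triq$
be \emph{cartesian}, i.e.\ a natural transformation preserving finite meets. It
preserves the validity of judgments built from predicates by substitution and
conjunction. We thus get a functor $\canphi:\canp\to\canq$ which sends
$(A,\rho)$ to $(A,\Phi\rho)$ and leaves underlying maps unchanged. A \emph{right
derived functor} of $\canphi$ is a left Kan extension of $G=E_\triq\circ\canphi$
along $E_\trip$, and a \emph{left derived functor} is a right Kan extension.

\begin{theorem}\label{thm:derived}
The functor $\canphi$ preserves finite limits, and $E_\trip a=E_\trip b$ implies
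$Ga=Gb$. It has a right derived functor if $\trip$ is a tripos, and a left
derived functor if $\trip$ has enough $\exists$-prime predicates.
\end{theorem}
\begin{proof}
The first two claims hold because the terminal object, the
relation~\eqref{eq:pb} and the criterion~\eqref{eq:kernel} involve only
substitution and finite meets. So $G$ induces a functor $\overline
G:\cath\to\csqq$. Since $\canp\to\cath$ is full and the identity on objects, for
every $K:\csqp\to\csqq$ the natural transformations $G\to K\circ E_\trip$ are
the same as the natural transformations $\overline G\to K\circ J$. If $J\dashv
R$, these correspond to natural transformations $\overline G\circ R\to K$,
naturally in $K$. Thus $\overline G\circ R$ is a right derived functor. Dually,
$\overline G\circ L$ is a left derived functor if $L\dashv J$. We conclude by
Lemma~\ref{lem:adj}.
\end{proof}

\begin{remark}
Up to the form of their defining formulas, $\overline Y$ and $\underline X$ are
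the replacements of~\cite[Theorem~8.1 and Proposition~6.6]{frey23}. The first
goes back to the weakly complete objects of~\cite[Section~3]{hjp80}. For a
tripos, $\cath$ is the q-topos of~\cite{frey15}, where the adjunction $J\dashv
R$ appears as a reflection onto the associated topos.
\end{remark}

\begin{thebibliography}{vdBM16}

\bibitem[Bro73]{brown73}
K.S. Brown, \emph{Abstract homotopy theory and generalized sheaf cohomology},
Trans. Amer. Math. Soc. \textbf{186} (1973), 419--458.

\bibitem[Fre15]{frey15}
J.~Frey, \emph{Triposes, q-toposes and toposes}, Ann. Pure Appl. Logic
\textbf{166} (2015), no.~2, 232--259.

\bibitem[Fre23]{frey23}
J.~Frey, \emph{Categories of partial equivalence relations as localizations},
J. Pure Appl. Algebra \textbf{227} (2023), no.~8, 107115. Numbering as in
arXiv:1912.06726.

\bibitem[FS90]{fs90}
P.J. Freyd and A.~Scedrov, \emph{Categories, allegories}, North-Holland, 1990.

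\bibitem[GZ67]{gz67}
P.~Gabriel and M.~Zisman, \emph{Calculus of fractions and homotopy theory},
Springer, 1967.

\bibitem[HJP80]{hjp80}
J.M.E. Hyland, P.T. Johnstone, and A.M. Pitts, \emph{Tripos theory}, Math. Proc.
Cambridge Philos. Soc. \textbf{88} (1980), no.~2, 205--232.

\bibitem[Jac99]{jacobs99}
B.~Jacobs, \emph{Categorical logic and type theory}, North-Holland, 1999.

\bibitem[MR15]{mr15}
M.E. Maietti and G.~Rosolini, \emph{Unifying exact completions}, Appl. Categ.
Structures \textbf{23} (2015), 43--52.

\bibitem[Pit02]{pitts02}
A.M. Pitts, \emph{Tripos theory in retrospect}, Math. Structures Comput. Sci.
\textbf{12} (2002), no.~3, 265--279.

\bibitem[Rez98]{rezk98}
C.~Rezk, \emph{Fibrations and homotopy colimits of simplicial sheaves},
arXiv:math/9811038 (1998).

\bibitem[Rob12]{rob12}
D.M. Roberts, \emph{Internal categories, anafunctors and localisations}, Theory
Appl. Categ. \textbf{26} (2012), 788--829.

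\bibitem[Ros16]{ros16}
G.~Rosolini, \emph{The category of equilogical spaces and the effective topos as
homotopical quotients}, J. Homotopy Relat. Struct. \textbf{11} (2016), no.~4,
943--956.

\bibitem[Ste13]{ste13}
W.P. Stekelenburg, \emph{Realizability categories}, Ph.D. thesis, Utrecht
University, 2013, arXiv:1301.2134.

\bibitem[Szu14]{szu14}
K.~Szumi{\l}o, \emph{Two models for the homotopy theory of cocomplete homotopy
theories}, arXiv:1411.0303 (2014).

\bibitem[vdB20]{vdb20}
B.~van~den Berg, \emph{Univalent polymorphism}, Ann. Pure Appl. Logic
\textbf{171} (2020), no.~6, 102793.

\bibitem[vdBM16]{vdbm16}
B.~van~den Berg and I.~Moerdijk, \emph{Exact completion of path categories and
algebraic set theory. Part I}, arXiv:1603.02456 (2016).

\bibitem[vO08]{vo08}
J.~van Oosten, \emph{Realizability: an introduction to its categorical side},
Elsevier, 2008.

\end{thebibliography}
\end{document}
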